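\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}

\title{A Short Proof of the Higher-Order Clique Density Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The higher-order clique density theorem of Li, Liu and Zhang and of Ma, Wang and Zhu gives, for all $2\le s<r$, the least $K_r$-density of a graphon with a given $K_s$-density. Both existing proofs assume an earlier clique density theorem and then need several estimates on the extremal curve.

We give a short proof that needs neither. After a rescaling, the theorem becomes a convexity property of the sequence of normalised clique counts, which we prove using only compactness and elementary calculus. The theorems of Razborov, Nikiforov and Reiher are obtained along the way.
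\end{abstract}

\section{Introduction}

By Tur\'an's theorem~\cite{Turan}, a graph with more edges than the balanced complete $(r-1)$-partite graph of the same order contains a copy of $K_r$. The Erd\H{o}s--Rademacher problem asks how many copies it must contain. Following work of Goodman~\cite{Goodman}, Moon and Moser~\cite{MM} and Bollob\'as~\cite{Bollobas}, Lov\'asz and Simonovits~\cite{LS} conjectured that the minimum is asymptotically attained by a complete multipartite graph whose parts are equal, apart from one that may be smaller. Fisher~\cite{Fisher} treated the first nontrivial range for triangles. Razborov~\cite{Razborov} then settled the case $r=3$, Nikiforov~\cite{Nikiforov} the case $r=4$, and Reiher~\cite{Reiher} every $r$.

Li, Liu and Zhang~\cite{LLZ} and, independently, Ma, Wang and Zhu~\cite{MWZ} recently showed that the same graphs are extremal when the density of $K_s$ is prescribed in place of the edge density. Since then, Blekherman and Raymond~\cite{BR} have solved the problem with both densities prescribed, and Hou, Hu and Wang~\cite{HHW} have obtained exact results for finite graphs with a given number of edges.

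The proof in~\cite{LLZ} starts from Reiher's theorem, and the proof in~\cite{MWZ} starts from its triangle case. Each then needs a Moon--Moser type inequality at the corners of the extremal curve, a monotonicity lemma for the curve, a comparison between the curve and the continuations of its branches, and a closing scalar estimate. The proof given here uses none of these, and it includes the triangle case.

A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$ on a probability space $(\Omega,\mu)$; see~\cite{LSz}. Its $K_j$-density is
\[
 g_j(W):=\frac1{j!}\int_{\Omega^j}\prod_{1\le p<q\le j}W(y_p,y_q)\,d\mu(y_1)\cdots d\mu(y_j).
\]
Following~\cite{LLZ}, write $\sigma_j(t):=\binom tj t^{-j}$ and
\[
 P_j(t,a):=\sigma_j(t)(1+a)^{j-1}\bigl(1-(j-1)a\bigr).
\]
For $0\le a\le 1/(t-1)$, this is the $K_j$-density of the complete $t$-partite graphon in which $t-1$ of the parts have measure $(1+a)/t$. If $2\le j\le t$, it decreases strictly from $\sigma_j(t)$ to $\sigma_j(t-1)$ as $a$ crosses this interval. Also $\sigma_j(t)\to1/j!$ as $t\to\infty$. Hence the following function is well defined and continuous.

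\begin{definition}[The profile $\Phi_{s,r}$]
For $2\le s<r$, the function $\Phi_{s,r}:[0,1/s!]\to[0,1/r!]$ vanishes on $[0,\sigma_s(r-1)]$, takes the value $1/r!$ at $1/s!$, and satisfies
\[
 \Phi_{s,r}\bigl(P_s(t,a)\bigr)=P_r(t,a)\qquad\text{for all integers $t\ge r$ and all $0\le a\le\frac1{t-1}$.}
\]
\end{definition}

\begin{theorem}[Li--Liu--Zhang~\cite{LLZ}; Ma--Wang--Zhu~\cite{MWZ}]\label{thm:main}
If $2\le s<r$, then every graphon $W$ satisfies $g_r(W)\ge\Phi_{s,r}(g_s(W))$.
\end{theorem}

The case $s=2$ is Reiher's theorem. The multipartite graphons above attain the bound for every value of $g_s$ below $1/s!$ (those with at most $r-1$ parts cover the zero range), and $W\equiv1$ attains it at $1/s!$. The papers~\cite{LLZ,MWZ} also contain stability results, which we do not revisit.

We deduce Theorem~\ref{thm:main} from a statement about weighted graphs in which the profile does not appear. A \emph{weighted graph} $G=(x,w)$ on a finite set $V$ has vertex weights $x_v\ge0$ and edge weights $w_{uv}=w_{vu}\in[0,1]$, with $w_{vv}=0$. The total vertex weight is not required to be $1$. Put
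\[
 g_j(G):=\sum_{S\in\binom Vj}\ \prod_{v\in S}x_v\prod_{\{u,v\}\in\binom S2}w_{uv},
\]
so that $g_0(G)=1$. For a positive integer $t$ and $0\le j\le t$, define
\[
 b_j:=\frac{g_j(G)}{\binom tj},\qquad\text{and, for $j\ne1$,}\qquad m_j:=\frac{b_j-b_1}{j-1}.
\]
Thus $m_j$ is the slope of the line through $(1,b_1)$ and $(j,b_j)$, and $m_0=b_1-1$.

The extremal graphs look very simple in these coordinates. The complete graph on $t$ vertices with vertex weights $1,\dots,1,1-t\theta$ has $b_j=1-j\theta$, so all its slopes are equal. In general we have the following convexity property.

\begin{theorem}[Monotonicity of slopes]\label{thm:slopes}
Let $2\le s<t$ be integers, and let $G$ be a weighted graph with $0<b_1\le1$. If $m_s\ge m_0$, then $m_{s+1}\ge m_s$. If $m_s>m_0$, then $m_{s+1}>m_s$.
\end{theorem}

\medskip
\noindent\textbf{Proof sketch.}
We consider one linear combination $f$ of $b_0,b_1,b_s,b_{s+1}$. We maximise $f$ over rescalings of the vertex weights and then minimise the result over weighted graphs. If Theorem~\ref{thm:slopes} fails, this produces a counterexample at which the derivative of $f$ in every positive vertex weight is exactly zero, with no Lagrange multiplier left to estimate.

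For $s=2$, a Taylor expansion shows that lowering vertex weights cannot increase $f$ at such a point. We may therefore pass to the link of a single vertex and apply induction on $t$. For $s\ge3$, we apply the case $s-1$ in every link and average. This gives $m_2\ge m_s$, whereas the earlier cases give $m_2<m_s$.

Several ingredients come from earlier work. Weighted graphs were used for this problem by Nikiforov~\cite{Nikiforov} and Reiher~\cite{Reiher}. The vertex and edge variations and the induction on $t$ through links go back to Razborov~\cite{Razborov}, and our Taylor expansion is a one-vertex form of his double-counting estimate for $K_4$. The argument for triangles in~\cite{HHW} also passes to a single link. Bounding degrees by induction in the links and then averaging is the strategy of~\cite{LLZ,MWZ}; the former paper traces it to Kim, Liu, Pikhurko and Sharifzadeh~\cite{KLPS}. Dividing by $\binom tj$ is the normalisation in Maclaurin's inequalities, and minimising a maximum along rays is a standard device in the calculus of variations~\cite{Nehari,AR}. The contribution here is the formulation in terms of slopes and the use of this device to obtain an exact critical point.

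\medskip
\noindent\textbf{Organisation.}
Section~\ref{sec:critical} constructs the critical counterexample. Section~\ref{sec:triangles} proves Theorem~\ref{thm:slopes} for $s=2$. Section~\ref{sec:profiles} proves it for $s\ge3$ and deduces Theorem~\ref{thm:main}.

\section{Critical points}\label{sec:critical}

Fix $2\le s<t$. For $G=(x,w)$ and $z\ge0$, write $zG:=(zx,w)$; this multiplies $b_j$ by $z^j$. The \emph{link} $G_v$ of a vertex $v$ has the same edge weights as $G$ and gives each vertex $u$ the weight $x_uw_{uv}$. Put $G_{uv}:=(G_v)_u$. We normalise links with $t-1$ and $t-2$ in place of $t$:
\[
 b_j(v):=\frac{g_j(G_v)}{\binom{t-1}j},\qquad b_j(uv):=\frac{g_j(G_{uv})}{\binom{t-2}j}.
\]
Directly from the definitions, $\partial g_j/\partial x_v=g_{j-1}(G_v)$ and $\partial g_j/\partial w_{uv}=x_ux_v\,g_{j-2}(G_{uv})$. Hence
\begin{equation}\label{eq:derivatives}
 \frac{\partial b_j}{\partial x_v}=\frac jt\,b_{j-1}(v),\qquad
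 \frac{\partial b_j}{\partial w_{uv}}=\frac{j(j-1)}{t(t-1)}\,x_ux_v\,b_{j-2}(uv).
\end{equation}
Double counting gives $\sum_vx_vg_j(G_v)=(j+1)g_{j+1}(G)$. Applied to $G$ and to $G_v$, this reads
\begin{equation}\label{eq:average}
 \sum_v x_v\,b_j(v)=t\,b_{j+1},\qquad \sum_u x_uw_{uv}\,b_j(uv)=(t-1)\,b_{j+1}(v).
\end{equation}

Define three functions of $G$ by
\begin{align*}
 A&:=s(s-1)(m_{s+1}-m_s)=(s-1)b_{s+1}-sb_s+b_1,\\
 B&:=(s-1)(m_0-m_s)=sb_1-b_s-(s-1),\\
 f&:=A+B=(s-1)b_{s+1}-(s+1)b_s+(s+1)b_1-(s-1).
\end{align*}
A counterexample to Theorem~\ref{thm:slopes} is precisely a weighted graph with $0<b_1\le1$, $A\le0$, $B\le0$ and $f<0$. The reason for considering $f$ is the identity
\begin{equation}\label{eq:radial}
 z\,\frac{d}{dz}f(zG)=(s+1)A(zG).
\end{equation}

\begin{lemma}\label{lem:critical}
If Theorem~\ref{thm:slopes} fails for the pair $(s,t)$, then there is a weighted graph $G$ with $0<b_1<1$ and $f=B<0$ such that
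\begin{align}
 (s-1)b_s(v)-sb_{s-1}(v)+1&=0&&\text{whenever }x_v>0,\label{eq:vertex}\\
 b_{s-1}(uv)&\le b_{s-2}(uv)&&\text{whenever }x_ux_vw_{uv}>0.\label{eq:edge}
\end{align}
Moreover, $0<b_{s-1}(v)\le1$ whenever $x_v>0$.
\end{lemma}

\begin{proof}
Let $G_0$ be a counterexample. Let $\cK$ be the set of weighted graphs on the vertex set of $G_0$ with $0<b_1\le1$ and $A\le0$. On $\cK$ we have $b_1\le sb_s\le s(tb_1)^s$. So $b_s>0$ on $\cK$, and $b_1$ is bounded away from zero, which shows that $\cK$ is compact. Consider the continuous function
\[
 \psi(G):=\max_{0\le z\le1}f(zG),
\]
and let $z(G)$ be the least $z$ attaining the maximum. For $G\in\cK$, the derivative of $z\mapsto f(zG)$ is positive at $0$ and, by~\eqref{eq:radial}, nonpositive at $1$. Hence $z(G)>0$ and the derivative vanishes at $z(G)$. In other words,
\begin{equation}\label{eq:top}
 A\bigl(z(G)G\bigr)=0\qquad\text{and so}\qquad\psi(G)=B\bigl(z(G)G\bigr).
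\end{equation}

\medskip
\noindent\emph{Step 1: the minimiser.}
We first check that $\psi(G_0)<0$. If $z(G_0)=1$, then $\psi(G_0)=f(G_0)<0$. If $z:=z(G_0)<1$, we use~\eqref{eq:top}, then $B(G_0)\le0$, then $b_1\le1$, and finally Bernoulli's inequality:
\[
 \psi(G_0)=sb_1z-b_sz^s-(s-1)\le sb_1(z-z^s)+(s-1)(z^s-1)\le sz-z^s-(s-1)<0.
\]

Now let $G$ minimise $\psi$ on $\cK$. By~\eqref{eq:top}, replacing $G$ with $z(G)G$ keeps it in $\cK$, and this does not change $\psi$. So we may assume that
\begin{equation}\label{eq:peak}
 A(G)=0\qquad\text{and}\qquad f(zG)<f(G)=\psi(G)<0\quad\text{for }0\le z<1.
\end{equation}
At $z=1$, the first derivative of $f(zG)$ is then zero and the second is nonpositive. The second derivative equals $(s+1)s(s-1)(b_{s+1}-b_s)$, so $b_{s+1}\le b_s$. Since $A=0$, it follows that $b_s\le b_1$. Therefore $0>f=B\ge(s-1)(b_1-1)$, and $b_1<1$.

\medskip
\noindent\emph{Step 2: no direction decreases $f$.}
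Call a vector $\xi$ in the space of vertex and edge weights \emph{admissible} if $G+\eps\xi$ is a weighted graph for all small $\eps>0$. These vectors form a convex cone. We claim that the directional derivative $\partial_\xi f$ at $G$ is nonnegative for every admissible $\xi$.

There is an admissible $\zeta$ with $\partial_\zeta f=0$ and $\partial_\zeta A<0$. Indeed, if $b_{s+1}<b_s$, take $\zeta=(x,0)$. Then $\partial_\zeta b_j=jb_j$, and since $A=0$ we get
\[
 \partial_\zeta f=0,\qquad \partial_\zeta A=s(s-1)(b_{s+1}-b_s)<0.
\]
If $b_{s+1}=b_s$, take $\zeta=(0,-w)$. Then $\partial_\zeta b_j=-\binom j2b_j$, and since $(s-1)\binom{s+1}2=(s+1)\binom s2$ we get
\[
 \partial_\zeta f=0,\qquad \partial_\zeta A=-\binom s2b_s<0.
\]

Suppose that $\partial_\xi f<0$ for an admissible $\xi$. After adding a large multiple of $\zeta$ to $\xi$, we also have $\partial_\xi A<0$. As $0<b_1<1$, the graph $G_\eps:=G+\eps\xi$ then lies in $\cK$ for small $\eps>0$. By continuity, there is $\delta\in(0,1)$ such that $\frac{\partial}{\partial\eps}f(zG_\eps)<0$ for $1-\delta\le z\le1$ and $0\le\eps\le\delta$. For these $z$ and small $\eps>0$, we obtain $f(zG_\eps)<f(zG)\le f(G)$. On the compact interval $0\le z\le1-\delta$, the inequality $f(zG_\eps)<f(G)$ holds for small $\eps$ by~\eqref{eq:peak} and uniform continuity. Thus $\psi(G_\eps)<\psi(G)$, contrary to the choice of $G$. This proves the claim.

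\medskip
\noindent\emph{Step 3: the local conditions.}
By~\eqref{eq:derivatives},
\begin{align*}
 \frac{\partial f}{\partial x_v}&=\frac{s+1}t\bigl((s-1)b_s(v)-sb_{s-1}(v)+1\bigr),\\
 \frac{\partial f}{\partial w_{uv}}&=\frac{(s+1)s(s-1)}{t(t-1)}\,x_ux_v\bigl(b_{s-1}(uv)-b_{s-2}(uv)\bigr).
\end{align*}
A positive vertex weight may be moved in either direction, and a positive edge weight may be lowered. So Step~2 gives~\eqref{eq:vertex} and~\eqref{eq:edge}.

Finally, let $x_v>0$. Multiplying~\eqref{eq:edge} by $x_uw_{uv}$ and summing over $u$ gives $b_s(v)\le b_{s-1}(v)$, by~\eqref{eq:average}. Hence~\eqref{eq:vertex} yields $0\le sb_{s-1}(v)-1\le(s-1)b_{s-1}(v)$, that is, $1/s\le b_{s-1}(v)\le1$.
\end{proof}

\section{Triangles}\label{sec:triangles}

\begin{proof}[Proof of Theorem~\ref{thm:slopes} for $s=2$]
For $t\ge2$, put
\[
 h_t:=g_3-(t-2)g_2+\binom{t-1}2g_1-\binom t3.
\]
Then $h_2=g_3\ge0$, and $h_t=\binom t3f$ for $t\ge3$. We use induction on $t\ge3$. Suppose that the theorem fails for $(2,t)$, and take $G=(x,w)$ from Lemma~\ref{lem:critical}, so that $h_t(G)<0$.

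With the edge weights fixed, $h_t$ is a multilinear cubic polynomial in the vertex weights. For any vector $y$ with $0\le y_v\le x_v$ for all $v$, its Taylor expansion at $x$ is
\[
 h_t(x-y,w)=h_t(G)-\sum_vy_v\frac{\partial h_t}{\partial x_v}(G)+(t-2)\sum_{\{u,v\}}y_uy_vw_{uv}\bigl(b_1(uv)-1\bigr)-g_3(y,w).
\]
The first sum vanishes by~\eqref{eq:vertex}, the second is nonpositive by~\eqref{eq:edge}, and $g_3(y,w)\ge0$. So lowering vertex weights cannot increase $h_t$. Fix a vertex $v$ with $x_v>0$. Its link is obtained from $G$ by lowering vertex weights, and therefore
\[
 h_t(G_v)\le h_t(G)<0.
\]
Here~\eqref{eq:vertex} says that $b_2(v)=2b_1(v)-1$. By Pascal's rule,
\[
 h_t(G_v)-h_{t-1}(G_v)=\binom{t-1}2\bigl(2b_1(v)-b_2(v)-1\bigr)=0,
\]
so $h_{t-1}(G_v)<0$. For $t=3$ this contradicts $h_2\ge0$. For $t\ge4$, consider $G_v$ with the parameter $t-1$. It has $0<b_1(v)\le1$, $B=0$ and $A=f<0$. It is thus a counterexample for $(2,t-1)$, contrary to the induction hypothesis.
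\end{proof}

\section{Clique profiles}\label{sec:profiles}

\begin{proof}[Proof of Theorem~\ref{thm:slopes} for $s\ge3$]
Assume that the theorem holds for all smaller values of $s$ and all $t$, but fails for $(s,t)$. Take $G$ from Lemma~\ref{lem:critical}. Since $B<0$, we have $m_s>m_0$.

\medskip
\noindent\emph{Step 1: induction in the links.}
Let $x_v>0$. By Lemma~\ref{lem:critical}, the number $\theta:=(1-b_{s-1}(v))/(s-1)$ is nonnegative, and~\eqref{eq:vertex} gives
\[
 b_j(v)=1-j\theta\qquad\text{for }j\in\{0,s-1,s\}.
\]
We claim that $b_1(v)\ge1-\theta$. Otherwise $b_1(v)=1-\theta-\eta$ with $\eta>0$. Then $b_1(v)<1$, and $b_1(v)>0$ because $b_{s-1}(v)>0$. The slopes of $G_v$, taken with the parameter $t-1$, are
\[
 m_j(v)=-\theta+\frac{\eta}{j-1}\qquad\text{for }j\in\{0,s-1,s\}.
\]
So $m_0(v)<m_s(v)<m_{s-1}(v)$, which contradicts the theorem for $(s-1,t-1)$. This proves the claim, which we rewrite as
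\begin{equation}\label{eq:degree}
 (s-1)\bigl(b_1(v)-1\bigr)\ge b_{s-1}(v)-1.
\end{equation}

\medskip
\noindent\emph{Step 2: averaging.}
Multiply~\eqref{eq:degree} by $x_v/t$ and sum over $v$. By~\eqref{eq:average}, the result is $(s-1)(b_2-b_1)\ge b_s-b_1$. Hence $m_2\ge m_s>m_0$. Applying the strict part of the theorem to $G$ for $(2,t),(3,t),\dots,(s-1,t)$ in turn gives $m_2<m_3<\dots<m_s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $G$ be a weighted graph on $n$ vertices, each of weight $1/n$. We show that $g_r(G)\ge\Phi_{s,r}(g_s(G))$. We have $g_s(G)<1/s!$, and there is nothing to prove if $g_s(G)\le\sigma_s(r-1)$. So assume that $g_s(G)=P_s(t,a)$ with $t\ge r$ and $0\le a\le1/(t-1)$.

Put $\theta:=a/(1+a)$, and let $b_j$ and $m_j$ refer to the rescaled graph $\frac t{1+a}G$. For $1\le j\le t$,
\[
 b_j-(1-j\theta)=\frac{g_j(G)-P_j(t,a)}{\sigma_j(t)(1+a)^j}.
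\]
The right-hand side vanishes for $j=1$ and $j=s$. Thus $b_1=1-\theta\in(0,1]$ and $m_s=m_0=-\theta$. Applying Theorem~\ref{thm:slopes} for $(s,t),\dots,(r-1,t)$ in turn gives $m_r\ge\dots\ge m_s=-\theta$. Hence $b_r\ge1-r\theta$, which says that $g_r(G)\ge P_r(t,a)=\Phi_{s,r}(g_s(G))$.

Now let $W$ be a graphon. Choose $Y_1,\dots,Y_n$ independently according to $\mu$. Let $G_n$ be the weighted graph on $\{1,\dots,n\}$ with vertex weights $1/n$ and edge weights $w_{uv}=W(Y_u,Y_v)$ for $u\ne v$. For fixed $j$, the mean of $g_j(G_n)$ is $g_j(W)+O(1/n)$. Its variance is $O(1/n)$, since disjoint $j$-sets contribute independent terms. So $g_j(G_n)\to g_j(W)$ in probability. As $\Phi_{s,r}$ is continuous, the inequality for $G_n$ passes to $W$.
\end{proof}

\end{document}
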